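\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qed}{\par\hfill q.e.d.\par}

\title{On the Rouch\'e principle for meromorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction}

The purpose of this note is to derive Ivashkovich's Rouch\'e principle [Iv-1, Theorem 1] from the maximum principle. The main assertion of that theorem is the following: if the graphs of holomorphic mappings $f_n$ between normal complex spaces converge to the graph of a meromorphic mapping $f$, then $f$ is holomorphic.

A simple example shows what has to be excluded. The holomorphic maps $f_n(z)=[z_1:z_2:1/n]$ from $\cc^2$ to $\cc\pp^2$ converge outside the origin to $f(z)=[z_1:z_2:0]$, which is not holomorphic. Their graphs, however, also accumulate on $\{0\}\times\cc\pp^2$. The theorem says that a point of indeterminacy cannot be created without some such excess.

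We show that $f_n(a)\to b$ for \emph{every} point $(a,b)$ of the graph of $f$. A sequence has only one limit, so $f$ is single-valued. To see this we draw a small curve on the graph through $(a,b)$, with boundary away from the indeterminacies. It is approximated by curves on the graphs of the $f_n$. In the source we slide the $n$-th curve until it passes through $a$. Throughout the motion $f_n$ stays close to $b$ on the boundary of the curve, and therefore on the whole curve.

The argument uses no intersection theory and no case analysis on the fibres of the graph. When the source is a manifold even the sliding can be omitted, and one application of the maximum principle suffices, see 2.4.

Part I contains the statement, a discussion of earlier work and the textbook facts we use. Part II contains the proofs.

\medskip
\noindent\textbf{Table of contents}

\smallskip
\noindent\textsl{Part I. Strong convergence of meromorphic mappings.}

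1.1. The statement. 1.2. Earlier work. 1.3. Standard facts.

\noindent\textsl{Part II. Proofs.}

2.1. A holomorphic limit. 2.2. A holomorphic sequence.

2.3. Joining nearby discs. 2.4. A shortcut for manifolds.

\section*{Part I. Strong convergence of meromorphic mappings}

\subsection*{1.1. The statement}

Let $\Omega$ and $X$ be normal complex spaces, equipped with Hermitian metrics. A meromorphic mapping $f:\Omega\to X$ is holomorphic outside a nowhere dense analytic set, the smallest such set being denoted by $I(f)$. The closure $\Gamma_f$ of its graph is analytic in $\Omega\times X$ and proper over $\Omega$. We write $f[a]=\{b:(a,b)\in\Gamma_f\}$.

Following [Iv-1], one says that $f_n$ converges \emph{strongly} to $f$ if $\Gamma_{f_n}\to\Gamma_f$ in the Hausdorff metric over compacts of $\Omega$. The part of $\Gamma_f$ over a compact set is compact, so strong convergence implies:
\[
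\parbox{0.8\textwidth}{\it if a closed set $F\subset\Omega\times X$ lies over a compact subset of $\Omega$ and misses $\Gamma_f$, then it misses $\Gamma_{f_n}$ for all large $n$.}
\tag{1.1.1}
\]
This is all we shall use.

\medskip
\noindent\textbf{Theorem 1} (Rouch\'e principle). {\it Let $f_n,f:\Omega\to X$ be meromorphic mappings of normal complex spaces. Suppose that $f_n$ converges strongly to $f$, or only that (1.1.1) holds.

(a) If $f$ is holomorphic, then on each relatively compact open subset of $\Omega$ the $f_n$ are holomorphic for large $n$ and converge uniformly to $f$.

(b) If the $f_n$ are holomorphic, then so is $f$, and $f_n\to f$ uniformly on compacts.}

\medskip
\noindent\textbf{Remark.} Convergence over compacts is not meant to include convergence of each single fibre. That would exclude the sequence $(z_1-1/n)/z_2$, which is listed as strongly convergent in [Iv-1, 1.4]. Condition (1.1.1) holds as soon as the graphs converge over the members of one exhaustion of $\Omega$, so the theorem covers either reading of the definition.

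\medskip
The sliding mentioned in the Introduction is provided by the following lemma, in which no meromorphic mappings appear. By a \emph{disc} in a set we mean a continuous map of a closed round disc of $\cc$ into that set, holomorphic in the interior. Distances between discs are measured in the sup norm.

\medskip
\noindent\textbf{Lemma 1.1.1.} {\it Let $S$ be a pure-dimensional analytic subset of an open set in $\cc^M$, and let $\Delta\subset\cc$ be a round disc centred at $0$. Let holomorphic maps $\gamma_n:\Delta\to S$ converge uniformly to $\gamma:\Delta\to S$, where $\gamma(t)$ is a smooth point of $S$ for $t\ne0$. Then there is a concentric $\Delta'\Subset\Delta$ with the following property. For every $\eta>0$ and all large $n$, one can join $\gamma_n$ to $\gamma$ by a continuous path of discs $\bar\Delta'\to S$, all within distance $\eta$ of $\gamma$.}

\subsection*{1.2. Earlier work}

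Theorem 1 is quoted in [Ma], [Iv-2] and [I-N], each time with a reference to [Iv-1, 2.1]. That is the only earlier proof known to me. Part (a) is easy, and its proof below is close to the original one.

For (b), the argument of [Iv-1] distinguishes two cases according to $k=\dim f[a]$. In the main case, pieces of $\Gamma_f$ near two points $b_1\ne b_2$ of $f[a]$ are projected to analytic sets $A_1,A_2\subset W\times\Delta^k$, where $W$ is a neighbourhood of $a$. These sets intersect, and Rouch\'e's theorem is invoked to conclude that their approximations intersect too.

This works for a proper intersection in a manifold, but in general the step needs a further argument. Take $f(z)=[z]$, from $\cc^3$ to $\cc\pp^2\subset\cc\pp^3$. Then $A_j=\{(z,s):z\in\ell_j(s)\}$, where $\ell_j(s)$ is a line close to the line $b_j$. The intersection $\{0\}\times\Delta^2$ has excess dimension. An arbitrarily small translation of $A_1$, transverse to the plane spanned by $b_1$ and $b_2$, removes it. The proof below does not need any such persistence of intersections.

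Several of its ingredients are borrowed. The description of branched coverings by symmetric powers is that of Barlet [Ba]. The count of sheets in Step 1 of 2.2 appears, for manifolds, in the proof of [I-N, Theorem 1]. Step 3 is the classical argument of the continuity principle. The idea of placing a convergent sequence of curves in a connected family in order to apply that principle comes from Ivashkovich and Shevchishin [I-S].

In 2.3, the reduction to finitely many parameters by division by a polynomial is adapted from Drinfeld's proof [Dr] of the Grinberg--Kazhdan theorem on formal arcs. Spaces of holomorphic discs in singular spaces are studied in [K-N], and I claim no novelty for the statement of Lemma 1.1.1.

\subsection*{1.3. Standard facts}

Besides Riemann's extension theorem on normal spaces and Sard's theorem, we use the following facts, see [Ch], [Wh] and [Ba].

\smallskip
(F1) Let $A$ be an analytic set of pure dimension $p$ near a closed polydisc $\bar P=\bar P'\times\bar P''$, with $P'\subset\cc^p$. Suppose that $A$ meets $P$ and misses $\bar P'\times\partial P''$. Then $A\cap P\to P'$ is a finite branched covering. It is unramified outside the \emph{branch locus}, the image of the singular and critical points, which is a proper analytic subset of $P'$. If $0\in A$, then for almost every linear projection onto $\cc^p$ there are arbitrarily small such polydiscs centred at $0$, in adapted linear coordinates, for which $0$ is the only point of $A\cap P$ over $0$.

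\smallskip
(F2) Let $U$ be a pure-dimensional analytic subset of a ball. Symmetric polynomials embed the space $\Sym^dU$ of unordered $d$-tuples as a bounded, pure-dimensional analytic subset of an open set in some $\cc^M$. The tuples with a repeated point form an analytic subset, outside which $U^d\to\Sym^dU$ is locally biholomorphic. Given a $d$-sheeted branched covering of $P'$ and a holomorphic map from it to $U$, the images of the fibres, counted with multiplicity, define a holomorphic map $P'\to\Sym^dU$.

\smallskip
(F3) The common zero set of any family of holomorphic functions on an open subset of $\cc^N$ is analytic. Analytic sets are locally path connected.

\section*{Part II. Proofs}

\subsection*{2.1. A holomorphic limit}

\noindent\textsl{Proof of Theorem 1(a).} Let $a\in\Omega$. Realize a neighbourhood of $f(a)$ as an analytic subset of a ball, and let $V'$ be a relatively compact open neighbourhood of $f(a)$ in it. Choose a compact neighbourhood $K$ of $a$ with $f(K)\subset V'$. By (1.1.1), applied to $K\times(X\setminus V')$, the map $f_n$ takes its values over $K$ in $V'$ for large $n$. Its coordinates are then bounded, so by Riemann's theorem it is holomorphic in the interior of $K$.

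Finitely many such interiors cover any given compact $L\subset\Omega$. Uniform convergence on $L$ is (1.1.1) for the sets $\{(x,y):x\in L,\ \operatorname{dist}(y,f(x))\ge\eps\}$.
\qed

\subsection*{2.2. A holomorphic sequence}

\noindent\textsl{Proof of Theorem 1(b).} By (a), $f_n\to f$ uniformly on compacts of $\Omega\setminus I(f)$. It is enough to prove that
\[
f_n(a)\to b\qquad\text{whenever } a\in I(f),\ b\in f[a].
\tag{2.2.1}
\]
Indeed, the proper map $\Gamma_f\to\Omega$ is then bijective, so $f$ is continuous. By Riemann's theorem $f$ is holomorphic, and (a) gives the convergence.

\medskip
\noindent\textsl{Set-up.} Fix $0<\eps<1$ and put $p=\dim_a\Omega$. Realize neighbourhoods $U\ni a$ and $V\ni b$ as analytic subsets of balls of radius $2$, with coordinates $x$ and $y$ centred at $a$ and $b$. We take $U$ of pure dimension $p$. By (F1) there are linear coordinates $(w',w'')$ in the $(x,y)$-space and a polydisc
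\[
P=P'\times P''\Subset\{\|x\|<1,\ \|y\|<\eps\}
\]
such that $\Gamma_f\cap P$ is a branched covering of $P'$, say with $d$ sheets, whose only point over $0$ is $(a,b)$. By (1.1.1), $\Gamma_{f_n}$ also misses $\bar P'\times\partial P''$ for large $n$. It meets $P$, because $f_n\to f$ outside $I(f)$. So $\Gamma_{f_n}\cap P$ is a branched covering of $P'$ as well.

Let $B\subset P'$ be the union of the branch locus of $\Gamma_f\cap P$ and the projection of the part of $\Gamma_f\cap P$ where $x\in I(f)\cup\operatorname{Sing}\Omega$. This is an analytic set of dimension less than $p$. Hence some complex line through $0$ contains a round disc $\Delta\Subset P'$, centred at $0$, with $\bar\Delta\cap B\subset\{0\}$.

\medskip
\noindent\textsl{Step 1. The curves over $\Delta$ converge.} Let $w\in P'\setminus B$. The points of $\Gamma_f\cap P$ over $w$ are $(x_i,f(x_i))$, where $x_1,\dots,x_d$ are distinct smooth points of $U\setminus I(f)$. Near each $x_i$ the map $x\mapsto w'(x,f(x))$ is biholomorphic and is the uniform limit of the maps $x\mapsto w'(x,f_n(x))$. For large $n$ the latter therefore take the value $w$ exactly once near $x_i$, with nonzero Jacobian, at a point tending to $x_i$. By (1.1.1), $\Gamma_{f_n}\cap P$ has no other points over $w$. Thus it has $d$ sheets too.

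The $x$-components of the fibres define holomorphic maps $\gamma_n,\gamma:P'\to\Sym^dU$. They are uniformly bounded, and we have just seen that $\gamma_n\to\gamma$ pointwise outside $B$. By Vitali's theorem the convergence is uniform on $\bar\Delta$. Note that $\gamma(0)=(a,\dots,a)$, and that $\gamma(t)$ is a smooth point of $\Sym^dU$ for $t\in\Delta\setminus\{0\}$.

\medskip
\noindent\textsl{Step 2. Sliding.} Take $\Delta'$ from Lemma 1.1.1, with $S=\Sym^dU$. The points of the tuples $\gamma(t)$, $t\in\partial\Delta'$, form a compact subset of the open set
\[
\{x\in U\setminus I(f):\ f(x)\in V,\ \|f(x)\|<\eps\}.
\]
Let $K$ be a compact neighbourhood of it in this open set. Fix $n$ large. Then $f_n(K)\subset V$ and $\|f_n\|<\eps$ on $K$. By the lemma there is a path of discs
\[
\beta_\tau:\bar\Delta'\to\Sym^dU,\qquad 0\le\tau\le1,\qquad \beta_0=\gamma_n,\quad\beta_1=\gamma,
\]
so close to $\gamma$ that $\beta_\tau(t)$ consists of $d$ distinct points of $K$ whenever $t\in\partial\Delta'$.

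\medskip
\noindent\textsl{Step 3. The maximum principle.} Define a continuous function $\chi$ on $X$ by $\chi=\min(1,\|y\|)$ on $V$ and $\chi=1$ elsewhere. Put
\[
u_\tau(t)=\max_{x\in\beta_\tau(t)}\chi(f_n(x)),\qquad
\mu(\tau)=\max_{\bar\Delta'}u_\tau .
\]
The function $u_\tau(t)$ is continuous in $(\tau,t)$, so $\mu$ is continuous. We have $\mu(0)<\eps$ by the choice of $P$, and $u_\tau<\eps$ on $\partial\Delta'$ by Step 2.

Suppose that $\mu(\tau)<1$. Outside a finite set of $t$, the points of $\beta_\tau(t)$ are distinct and are given locally by holomorphic maps $x_i(t)$. There $u_\tau=\max_i\|f_n(x_i(t))\|$ is subharmonic. Being continuous, $u_\tau$ is subharmonic on all of $\Delta'$, and so $\mu(\tau)<\eps$.

Thus $\mu$ omits the interval $[\eps,1)$, and by continuity $\mu(1)<\eps$. Since $\beta_1(0)=(a,\dots,a)$, we get $f_n(a)\in V$ and $\|f_n(a)\|<\eps$. This holds for all large $n$, and $\eps$ was arbitrary, which proves (2.2.1).
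\qed

\subsection*{2.3. Joining nearby discs}

\noindent\textsl{Proof of Lemma 1.1.1.} Let $m=\dim S$ and assume that $\gamma(0)=0$. We project the discs to $\cc^m$, join them there, and lift the path.

\medskip
\noindent\textsl{The projection.} Let $c$ be a smooth point of $S$. For almost every linear map $\rho:\cc^M\to\cc^m$, the fibre of $\rho|_S$ through $c$ contains no singular or critical point. Indeed, almost every $\rho$ is injective on $T_cS$. For the other points, apply the parametric form of Sard's theorem to the submersion $(\rho,s)\mapsto\rho(s-c)$, with $s$ running over each smooth stratum of $S\setminus\{c\}$.

Choose $\rho$ as in (F1) with this property for all $c=\gamma(t_k)$, where $0\ne t_k\to0$. Replace $S$ by its part in a small polydisc $Q=Q'\times Q''$. Then $S$ is defined by holomorphic equations on $Q$, the map $\rho:S\to Q'$ is a branched covering, and the germ of $z=\rho\circ\gamma$ at $0$ does not lie in the branch locus. So, after shrinking $Q'$, there is a holomorphic function $\delta$ on $Q'$ which vanishes on the branch locus and has $\delta(z)\not\equiv0$.

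Choose $\Delta'$ so that $\gamma(\bar\Delta')\subset Q$ and $\delta(z)$ has no zeros on $T=\partial\Delta'$. Let $e$ be the number of its zeros in $\Delta'$, counted with multiplicity.

\medskip
\noindent\textsl{Lifting.} Fix $r>0$ such that the balls $B(z(t),r)$, $t\in\bar\Delta'$, lie in $Q'$, and those with $t\in T$ contain no zero of $\delta$. We consider only discs $h:\bar\Delta'\to\cc^m$ with $\|h\|<r$. By the argument principle,
\[
\delta(z+h)\ \text{ has exactly $e$ zeros in $\Delta'$, and none on $T$.}
\tag{2.3.1}
\]
For $t\in T$ let $\sigma_t$ be the branch of $(\rho|_S)^{-1}$ on $B(z(t),r)$ which sends $z(t)$ to $\gamma(t)$. Put $\gamma^h(t)=\sigma_t(z(t)+h(t))$. Call $h$ \emph{admissible} if the loop $\gamma^h$ extends to a disc in $\cc^M$, that is, if
\[
\int_T t^j\gamma^h(t)\,dt=0\qquad\text{for all } j\ge0.
\tag{2.3.2}
\]
By the maximum principle the extension lies in $Q$, satisfies the equations of $S$, and depends continuously on the admissible $h$.

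The disc $h=0$ is admissible and gives $\gamma$. For large $n$ the disc $h_n=\rho\circ\gamma_n-z$ is admissible and gives $\gamma_n$, and $h_n\to0$. It remains to join $h_n$ to $0$ through admissible discs which are as small as we please for large $n$. We do this in two moves.

\medskip
\noindent\textsl{From $h_n$ to a polynomial.} Let $q_n$ be the monic polynomial of degree $e$ whose roots are the zeros of $\delta(z+h_n)$ in $\Delta'$. Let $g_n$ be the remainder of $h_n$ on division by $q_n$. It is a $\cc^m$-valued polynomial of degree less than $e$, given by Hermite's formula
\[
g_n(t)=\frac1{2\pi i}\int_T\frac{h_n(s)}{q_n(s)}\cdot\frac{q_n(s)-q_n(t)}{s-t}\,ds .
\]
By Hurwitz's theorem the $q_n$ converge to a polynomial without zeros on $T$. Hence $g_n\to0$.

Let $h$ lie on the segment from $h_n$ to $g_n$. Then $h\equiv h_n$ modulo $q_n$, so $q_n$ divides $\delta(z+h)$. By (2.3.1), $\delta(z+h)$ has no further zeros. Thus on $\bar\Delta'\setminus\{q_n=0\}$ the homotopy $z+h$ avoids the branch locus, and it lifts to $S$ starting from $\gamma_n$. Each lifted map is bounded and holomorphic in the interior, so it extends across the roots of $q_n$. On $T$ it equals $\gamma^h$, by uniqueness of lifting. So the whole segment is admissible.

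\medskip
\noindent\textsl{From the polynomial to $0$.} For polynomials $h$ of degree less than $e$, the integrals (2.3.2) are holomorphic functions of the finitely many coefficients of $h$. By (F3) the admissible ones form an analytic set, which is locally path connected. It contains $0$ and the points $g_n\to0$. So for large $n$ one can join $g_n$ to $0$ in this set, inside any prescribed neighbourhood of $0$.
\qed

\subsection*{2.4. A shortcut for manifolds}

The proof of Theorem 1 is complete. If $\Omega$ is smooth at $a$, the following argument replaces Steps 1--3 and the lemma. Keep the set-up of 2.2, with $U$ a ball in $\cc^p$.

Regard the derivatives $\partial f_n/\partial x_j$ as holomorphic vector functions on $\Gamma_{f_n}\cap P$. Let $N\subset\cc^p$ be a ball about $0$ so small that $\bar\Delta+\bar N\subset P'$ and $\partial\Delta+\bar N$ misses $B$. By (1.1.1), for large $n$ the points of $\Gamma_{f_n}\cap P$ over $\partial\Delta+\bar N$ have their $x$-components in a fixed compact subset of $\{x\in U\setminus I(f):f(x)\in V\}$. There the derivatives are uniformly bounded, by (a). The maximum principle on the curves over $\Delta+w$, $w\in N$, gives the same bound on $\Gamma_{f_n}\cap(N\times P'')$, that is, in a fixed neighbourhood of $(a,b)$.

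Finitely many such neighbourhoods cover $\{a\}\times f[a]$. By properness and (1.1.1), they contain $\Gamma_{f_n}$ over a fixed ball about $a$ for large $n$. So the $f_n$ are uniformly Lipschitz on this ball. Hence $f$ is Lipschitz there outside $I(f)$, and it is holomorphic at $a$ by Riemann's theorem.

\end{document}
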